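\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Alder-Type Inequalities for the Rogers-Ramanujan-Gordon Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A17, 05A20, 11P81, 11P82, 11P84}
\keywords{partitions, Alder's conjecture, Kang-Park conjecture, Gordon's theorem}

\begin{abstract}
The Rogers-Ramanujan identities have two classical extensions. Gordon imposed the gap $2$ on parts that are $k$ places apart and obtained identities for every odd modulus. Alder raised the gap between neighboring parts to $d$ and conjectured an inequality, to which Kang and Park later added a companion.

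We carry out both extensions at once. There is an absolute constant $d_0$ such that, for all $d\geq d_0$, all $k$ and all $n$, the partitions of $n$ with $\la_j-\la_{j+k}\geq d$ are at least as numerous as the partitions of $n$ into parts $\equiv \pm1,\dots,\pm k \pmod{2k+d+1}$. The modulus cannot be lowered, and equality holds exactly when $n\leq 3k+d+2$. For $k\geq 2$ we prove the corresponding inequality for every one of Gordon's initial conditions. We also prove all of these inequalities for every $d\geq 3$ and large $n$, by relating the modulus $2k+d+1$ to characters of affine Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A partition of $n$ is a finite sequence $\la_1\geq\la_2\geq\cdots$ of positive integers with sum $n$. We write $p(n\mid\text{condition})$ for the number of partitions of $n$ that meet a given condition. By a theorem of Euler, partitions whose parts differ by at least $1$ are equinumerous with partitions into parts $\equiv\pm1\pmod 4$. The first Rogers-Ramanujan identity makes the same statement with gap $2$ and modulus $5$. The second forbids the part $1$ and uses the residues $\pm2$.

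Lehmer \cite{Lehmer} and Alder \cite{Alder48} showed that identities of this shape stop at gap $2$. In 1956, Alder \cite{Alder56} conjectured that an inequality survives, namely
\begin{equation}\label{eq:alder}
p(n\mid\text{parts differ by at least }d)\ \geq\ p(n\mid\text{parts}\equiv\pm1 \!\!\pmod{d+3}).
\end{equation}
Andrews \cite{Andrews71} proved \eqref{eq:alder} for large $n$, and for all $n$ when $d=2^s-1\geq15$. Yee \cite{Yee} proved it for all but finitely many $d$, and Alfes, Jameson and Lemke Oliver \cite{AJLO} settled the rest.

In 2020, Kang and Park \cite{KP} proposed an analog for the second Rogers-Ramanujan identity, in which the part $d+1$ is removed from the congruence side. Duncan, Khunger, Swisher and Tamura \cite{DKST} proved it for $d\geq62$ and conjectured a version with an arbitrary smallest part. These questions were taken further in \cite{IT,ADMS,SS}. Cho, Kang and Kim \cite{CKK} showed that for large $d$ no part need be removed, apart from a few exceptional $n$. Most recently, Chern and Shi \cite{CS} proved a related conjecture of Andrews.

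All of this work concerns gaps between neighboring parts. The Rogers-Ramanujan identities, however, are only the first members of a family. Following \cite{FJLMM}, call a partition \emph{$(k,d)$-admissible} if $\la_j-\la_{j+k}\geq d$ whenever both parts exist. Gordon \cite{Gordon} proved in 1961 that for $1\leq i\leq k+1$, the $(k,2)$-admissible partitions of $n$ with fewer than $i$ ones are equinumerous with the partitions of $n$ into parts $\not\equiv0,\pm i\pmod{2k+3}$.

Our aim is to do for Gordon's theorem what Alder's conjecture does for the Rogers-Ramanujan identities. For $d,k\geq1$ and $1\leq i\leq k+1$, put
\[
M:=2k+d+1,
\]
and define
\begin{align*}
q_{d,k,i}(n)&:=p(n\mid (k,d)\text{-admissible, with fewer than $i$ ones}),\\
Q_{d,k,i}(n)&:=p(n\mid\text{parts}\equiv\pm a\!\!\pmod M\text{ with }1\leq a\leq k+1,\ a\neq i),\\
\Delta_{d,k,i}(n)&:=q_{d,k,i}(n)-Q_{d,k,i}(n).
\end{align*}
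When $i=k+1$ the condition on ones is automatic, and the residues are $\pm1,\dots,\pm k$.

\begin{remark}
In this notation,
\begin{align*}
\text{Glaisher's theorem}&\iff\Delta_{1,k,k+1}(n)=0,\\
\text{Gordon's theorem}&\iff\Delta_{2,k,i}(n)=0,\\
\text{Alder's inequality}&\iff\Delta_{d,1,2}(n)\geq0.
\end{align*}
The difference studied by Kang and Park is $\Delta_{d,1,1}(n)$, which is sometimes negative.
\end{remark}

Our main result covers the whole Gordon family, with a threshold for $d$ that does not depend on $k$, $i$ or $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ with the following property. Let $d\geq d_0$, $k\geq1$ and $1\leq i\leq k+1$, with $(k,i)\neq(1,1)$. Then for all $n\geq0$,
\[
\Delta_{d,k,i}(n)\geq0.
\]
Moreover, $\Delta_{d,k,k+1}(n)=0$ if and only if $n\leq3k+d+2$.
\end{theorem}

We know of no earlier inequality of this kind with $k\geq2$ and $d\geq 3$. The closest work for such $k$ is that of Feigin, Jimbo, Loktev, Miwa and Mukhin \cite{FJLMM}, who expressed the generating function of admissible partitions as a sum with signs.

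The function $q_{d,k,i}(n)$ is non-increasing in $d$. Theorem \ref{thm:main} therefore gives the following statement for every gap.

\begin{corollary}\label{cor:alld}
For all $d,k\geq1$ and $n\geq0$, the number of $(k,d)$-admissible partitions of $n$ is at least the number of partitions of $n$ into parts $\equiv\pm1,\dots,\pm k$ modulo $2k+\max(d,d_0)+1$.
\end{corollary}

For each gap $d\geq3$ we also obtain the modulus $M$ itself once $n$ is large. This extends the asymptotic theorem of Andrews \cite{Andrews71}.

\begin{theorem}\label{thm:asymptotic}
Let $d\geq3$, $k\geq1$ and $1\leq i\leq k+1$. There is a constant $c=c(d,k)>0$ such that for all sufficiently large $n$,
\[
q_{d,k,i}(n)\geq e^{c\sqrt n}\,Q_{d,k,i}(n).
\]
\end{theorem}

The constant $d_0$ is effective but very large, and we do not obtain the modulus $M$ for all $n$ when $3\leq d<d_0$. We expect the following.

\begin{conjecture}\label{conj:all}
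For all $d,k\geq1$ and $n\geq0$, we have $\Delta_{d,k,k+1}(n)\geq0$.
\end{conjecture}

The proofs of Andrews and Yee pass through a generalization of Schur's identity in which parts are distinct. We proceed differently. Section \ref{sec:prelim} sets up generating functions and two positivity lemmas. In Section \ref{sec:reflection} we construct a reflection on inadmissible partitions that lowers the size by exactly $M$. It handles small $n$, where the two sides can be extremely close. Section \ref{sec:wide} treats the remaining $n$ when $d/k$ is large. In Section \ref{sec:entropy} we treat the remaining $n$ when $d/k$ is bounded, by an entropy estimate, and complete the proof of Theorem \ref{thm:main}. Theorem \ref{thm:asymptotic} is proved in Section \ref{sec:asymptotic}, and Section \ref{sec:discussion} discusses sharpness.

\section{Preliminaries}\label{sec:prelim}

From now on $d\geq3$. Let $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, and let $\qbin{n}{m}$ denote the Gaussian polynomial. We write $A[n]$ for the coefficient of $q^n$ in a series $A$. Inequalities between formal series are coefficientwise. We call $A$ a \emph{positive multiple} of $B$ if $A=XB$ with $X\geq0$. Put
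\[
G:=\sum_{n\geq0}q_{d,k,i}(n)q^n,\qquad P:=\sum_{n\geq0}Q_{d,k,i}(n)q^n,\qquad \rho_S:=\prod_{s\in S}\frac1{1-q^s}.
\]
Enlarging the largest part shows that $G[m]\leq G[n]$ whenever $m\leq n$ and $n\geq2$. If $B$ is a positive multiple of $\rho_S$, then adjoining parts shows that
\begin{equation}\label{eq:shift}
q^sB\leq B\quad\text{whenever $s$ is a sum of elements of $S$.}
\end{equation}
We also use the following comparison theorem. Appending large terms shows that it holds equally for two finite sequences of the same length.

\begin{theorem}[Andrews \cite{Andrews71}, 1971]\label{thm:andrews}
Let $S=\{x_1<x_2<\cdots\}$ and $T=\{y_1<y_2<\cdots\}$ be sets of positive integers with $y_1=1$ and $y_j\leq x_j$ for all $j$. Then $\rho_S\leq\rho_T$.
\end{theorem}

The partitions having at most $N$ parts of size $\leq e$ are generated by
\begin{equation}\label{eq:box}
\qbin{N+e}{e}\frac1{(q^{e+1};q)_\infty}=\frac{(q^{N+1};q)_e}{(q;q)_\infty}.
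\end{equation}
We write $H_N$ for the case $e=d-2$, and introduce a companion series $K_N$:
\[
H_N:=\frac1{(q;q)_N(q^{N+d-1};q)_\infty},\qquad K_N:=\frac{1-q^{d-2}}{(q;q)_N(q^{N+d-2};q)_\infty}.
\]
For $N\geq1$, putting the terms over a common denominator gives
\begin{equation}\label{eq:pascal}
H_N-H_{N-1}=q^NK_N,\qquad H_N-q^{d-2}H_{N-1}=K_N.
\end{equation}
Set $r:=k+1-i$ and $H:=H_{k+1}$, and define
\begin{align}
U&:=(1-q^i)(1-q^{M-i})H,\nonumber\\
V&:=q^i(1-q^r)(1-q^{r+d-1})(H-H_r)=\sum_{N=r+1}^{k+1}q^{i+N}(1-q^r)(1-q^{r+d-1})K_N.\label{eq:V}
\end{align}

Call a positive integer \emph{excluded} if it is not an allowed part for $Q_{d,k,i}$. The excluded integers are those congruent to $0$, $\pm i$, or one of $k+2,\dots,k+d-1$ modulo $M$. Thus $U$ generates the partitions that avoid the excluded integers below $M$.

\begin{lemma}\label{lem:V}
If $k\geq200$ and $d\geq100$, then $V\geq0$.
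\end{lemma}

\begin{proof}
We may assume $r\geq1$. A term of \eqref{eq:V} with $N\geq5$ is a positive multiple of
\[
\frac{1-q^r}{1-q}\cdot\frac{1-q^{d-2}}{(1-q^2)(1-q^3)}\cdot\frac{1-q^{r+d-1}}{(1-q^4)(1-q^5)},
\]
and each of these factors is nonnegative by \eqref{eq:shift}.

Terms with $N\leq4$ occur only if $r\leq3$, and their sum is $q^i(1-q^r)(1-q^{r+d-1})(H_4-H_r)$. By \eqref{eq:shift},
\[
(1-q^r)(1-q^{r+d-1})H_4\geq(1-q^r)(1-q^4)H_4.
\]
After removing the common factor $1/(q^{d+3};q)_\infty$, it remains to check that
\[
\frac{1-q^r}{(q;q)_3}\geq\frac1{(q;q)_{r-1}(q^{r+d};q)_{3-r}}.
\]
For $r=3$ this is an equality, and for $r=2$ it follows from Theorem \ref{thm:andrews}. For $r=1$, the coefficient of $q^n$ on the left is at least $\lfloor n/6\rfloor$. On the right it is $0$ for $0<n\leq d$ and at most $1+n/d$ for $n>d$.
\end{proof}

Fix $\delta:=10^{-5}$. We write $A\preceq B$ if $A[n]\leq B[n]$ for all $n\leq\delta k(k+d)$. This relation is preserved under multiplication by a nonnegative series. The next lemma says that, in this range, a long shift costs a large factor.

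\begin{lemma}\label{lem:ratio}
Let $k\geq200$ and $d\geq100$. Suppose that $S$ omits at most one integer of $[4,k/4]\cup[M,\infty)$, and let $B$ be a positive multiple of $\rho_S$.
\begin{enumerate}
\item If $L\geq d+k/3$ and $j\geq k/3$, then $q^LB/(1-q^j)\preceq B/100$.
\item If $d\leq k\leq L$, then $q^LB\preceq B/100$.
\end{enumerate}
In particular, both statements apply to positive multiples of $U$.
\end{lemma}

\begin{proof}
We may take $B=\rho_S$. Every integer $s\geq11$ is a sum of elements of $S$, so $B[n-s]\leq B[n]$ for such $s$. Logarithmic differentiation gives
\begin{equation}\label{eq:logder}
nB[n]=\sum_{s\in S}\sum_{m\geq1}sB[n-ms].
\end{equation}
Let $L\geq k/3$. At least $k/5$ elements $s\in S$ lie in $[4,k/4]$. For each of them, at least $L/(4s)$ values of $m$ satisfy $ms\leq L-11$. Hence
\begin{equation}\label{eq:ratio}
B[n-L]\leq\frac{20n}{kL}B[n],
\end{equation}
which proves (2).

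For (1) we must bound $\sum_{m\geq0}B[n-L-mj]$. By \eqref{eq:ratio}, the seven terms with $m\leq6$ contribute at most $420\delta B[n]$. For $m\geq7$, the intervals $[L+(m-1)j,\,L+mj-11]$ are disjoint and lie in $[M,\infty)$. Each contains at least $k/4$ elements $s\in S$, and these satisfy $B[n-s]\geq B[n-L-mj]$. By \eqref{eq:logder}, the terms with $m\geq7$ contribute at most $4nB[n]/(kM)\leq4\delta B[n]$. Since $424\delta<1/100$, we are done.
\end{proof}

\section{A reflection and the inequality for small $n$}\label{sec:reflection}

Let $f_j$ be the multiplicity of the part $j$ in a partition. Let $\mu_j=f_j+f_{j+1}+\cdots$, so that $\mu$ is the conjugate partition padded with zeros. We say that \emph{window $j$ overflows} if
\[
f_j+\dots+f_{j+d-1}=\mu_j-\mu_{j+d}>k.
\]
A partition is $(k,d)$-admissible exactly when no window overflows. The following map is in the spirit of the tail swapping argument for lattice paths \cite{GV}.

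\begin{lemma}\label{lem:reflection}
Let $2\leq j\leq d$. There is a bijection between
\begin{enumerate}
\item partitions of $n$ whose first overflowing window is window $j$, and
\item partitions of $n-M$ with at most $k+1$ parts of size $\leq d-2$, whose first non-overflowing window is window $j-1$.
\end{enumerate}
It takes the multiplicity of $1$ to the multiplicity of $d$.
\end{lemma}

\begin{proof}
We work with conjugates. Cut $\mu$ into four segments, and rearrange and shift them to form
\[
\nu=(\underbrace{\mu_{d+2}+k,\dots,\mu_{d+j-1}+k}_{j-2},\ \underbrace{\mu_{j+1}-1,\dots,\mu_{d+1}-1}_{d+1-j},\ \underbrace{\mu_1-k-1,\dots,\mu_j-k-1}_{j},\ \mu_{d+j},\dots).
\]
This operation is invertible on integer sequences that are eventually zero and whose four segments are non-increasing. It changes the sum by
\[
(j-2)k-(d+1-j)-j(k+1)=-M,
\]
and $\nu_d-\nu_{d+1}=\mu_1-\mu_2$. Direct substitution gives
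\begin{align*}
\mu_1-\mu_{d+1}\leq k&\iff\nu_{d-1}\geq\nu_d,\\
\mu_s-\mu_{d+s}\leq k&\iff\nu_{s-1}-\nu_{d+s-1}>k\qquad(2\leq s<j),\\
\mu_j-\mu_{d+j}>k&\iff\nu_{d+j-1}\geq\nu_{d+j},\\
\mu_j\geq\mu_{j+1}&\iff\nu_{j-1}-\nu_{d+j-1}\leq k,\\
\mu_{d+1}\geq\mu_{d+2}&\iff\nu_1-\nu_{d-1}\leq k+1\qquad(\text{if }j\geq3).
\end{align*}

These conditions imply the remaining requirements on both sides. First,
\[
\mu_{d+j-1}\geq\mu_{j-1}-k\geq\mu_j-k>\mu_{d+j}.
\]
Next, if $j\geq3$, then $\nu_{j-2}>\nu_{d+j-2}+k\geq\nu_{d+j-1}+k\geq\nu_{j-1}$. Finally, if $j=2$, then $\nu_1-\nu_{d-1}\leq\nu_1-\nu_{d+1}\leq k$. So $\mu$ is conjugate to a partition in (1) if and only if $\nu$ is conjugate to a partition in (2).
\end{proof}

\begin{proposition}\label{prop:lower}
For $d\geq3$ we have
\begin{equation}\label{eq:lower}
G\geq U+V-q^M(1-q^{di})H-R,\qquad\text{where}\quad R:=\frac{1-q^i}{(q;q)_\infty}\sum_{j>d}q^{j(k+1)}\qbin{j+d-1}{d-1}.
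\end{equation}
Furthermore, $\Delta_{d,k,k+1}(n)=0$ for $n\leq3k+d+2$.
\end{proposition}

\begin{proof}
By \eqref{eq:box}, the partitions with $f_1<i$ whose first window does not overflow are generated by
\[
\frac{(q^{k+1};q)_d-q^i(q^r;q)_d}{(q;q)_\infty}=(1-q^{k+1})(1-q^{k+d})H-q^i(1-q^r)(1-q^{r+d-1})H_r=U+V.
\]
Here we used the identity
\[
(1-q^{k+1})(1-q^{k+d})-q^i(1-q^r)(1-q^{r+d-1})=(1-q^i)(1-q^{M-i}).
\]

We now remove those in which a later window overflows. The images in Lemma \ref{lem:reflection} are disjoint for different $j$. Hence the partitions with $f_1<i$ whose first overflow is at some $j\in[2,d]$ contribute at most $q^M(1-q^{di})H$. For $j>d$, the parts lying in an overflowing window $j$ are generated by
\[
\sum_{N>k}q^{jN}\qbin{N+d-1}{d-1}\leq\frac{q^{j(k+1)}}{(1-q^j)(q;q)_{d-1}}=\frac{q^{j(k+1)}}{(q^j;q)_d}\qbin{j+d-1}{d-1}.
\]
Multiplying by the generating function for the other parts and summing over $j>d$ gives $R$. This proves \eqref{eq:lower}.

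Now let $i=k+1$, so that $V=0$, and work modulo $q^{M+k+2}$. A partition whose first overflow is at $j\geq4$ contains the part $j+d-1$ and $k$ further parts $\geq j$. Its size is at least $4k+d+3$, so it may be ignored. Also, window $2$ cannot overflow in a partition of size at most $k+1$. The cases $j=2,3$ of Lemma \ref{lem:reflection} therefore give
\[
G\equiv U-q^MH\equiv U-q^M(1+q^{k+1})U\equiv P.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:small}
If $k\geq200$ and $d\geq100$, then $G-P\succeq\frac12q^{M+k+2}U$.
\end{proposition}

\begin{proof}
We first show that $R\preceq\frac12q^{M+k+2}U$. If $d>k$, then $R$ has no term of degree at most $\delta k(k+d)$. If $d\leq k$, then Lemma \ref{lem:ratio}(2) gives
\[
\frac{1-q^i}{(q;q)_\infty}=\frac{U}{(1-q^{M-i})(q^{k+2};q)_{d-2}}\preceq2^dU.
\]
For $j>d$, the coefficients of $\qbin{j+d-1}{d-1}$ sum to at most $4^j$, and $j(k+1)\geq(M+k+2)+(j-4)k$. Applying Lemma \ref{lem:ratio}(2) a further $j-4$ times, we obtain
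\[
R\preceq\sum_{j>100}8^j\,100^{4-j}\,q^{M+k+2}U\leq\tfrac12q^{M+k+2}U.
\]
By \eqref{eq:lower}, it remains to prove
\begin{equation}\label{eq:goal}
U-P+V-q^M(1-q^{di})H\succeq q^{M+k+2}U.
\end{equation}

\underline{Case I:} Suppose $2i\geq k+5$. Then $U$ allows the part $1$, so \eqref{eq:shift} applies to its positive multiples for every $s\geq0$. Consider
\[
X:=\{M+e+mi\mid m\geq0,\ e\in\{0,k+2,k+3,k+4\}\}.
\]
Since $i<k+2$ and $k+4<2i$, these four progressions are disjoint.

We claim that every interval $[M,x]$ contains at least as many excluded integers as elements of $X$. All elements of $X$ up to $M+k+d-1$ are themselves excluded. For larger $x$, let $m\geq1$ be maximal with $mM+k+d-1\leq x$. Then $[M,x]$ contains at least $m(d-2)$ excluded integers, while the number of elements of $X$ in it is at most
\[
4\left(\frac{(m+1)M}{i}+1\right)\leq m\left(36+\frac{16(d+1)}k\right)\leq m(d-2).
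\]
The claim follows, and Theorem \ref{thm:andrews} gives $P\leq U\prod_{s\in X}(1-q^s)$.

Put $h:=q^M/(1-q^i)$ and $Z:=q^{k+4}hU$, and let
\[
\sigma:=\sum_{s\in X}q^s=h(1+q^{k+2}+q^{k+3}+q^{k+4}).
\]
Bonferroni's inequality, applied to the partitions generated by $U$ that contain a part from $X$, gives
\[
U-P\geq\sigma U-\tfrac12\sigma^2U\geq hU+q^{M+k+2}U+2Z-8h^2U.
\]
By Lemma \ref{lem:ratio}(1),
\[
h^2U=\frac{q^{k+d-3}Z}{1-q^i}\preceq\frac Z{100},\qquad
q^MH=\frac{hU}{1-q^{M-i}}\leq hU+\frac Z{1-q^{M-i}}\preceq hU+\frac{101}{100}Z.
\]
Thus $U-P-q^MH\succeq q^{M+k+2}U$, and \eqref{eq:goal} follows from Lemma \ref{lem:V}.

\underline{Case II:} Suppose $2i\leq k+4$, so that $r\geq(k-2)/2$. Since $M+k+2$ is excluded, $U-P\geq q^{M+k+2}U$. It is enough to show that $V\succeq q^M(1-q^{di})H$.

For $r<N\leq k+1$, put $B_N:=(1-q^r)K_N$. This series is the product of the nonnegative series $(1-q^{d-2})/((1-q^2)(1-q^3))$ and a series $\rho_S$, where $S$ contains $1$ and all integers of $[4,k/4]\cup[M,\infty)$. So Lemma \ref{lem:ratio} applies to $B_N$, and $K_N$ has non-decreasing coefficients, as does $H$. By \eqref{eq:pascal},
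\[
(1-q^{(d-2)i})H\leq H-q^{(d-2)i}H_r=\sum_{N=r+1}^{k+1}q^{(d-2)(k+1-N)}K_N\leq\sum_{N=r+1}^{k+1}K_N.
\]
Consequently $(1-q^{di})H\leq(1-q^{2(d-2)i})H\leq2\sum_NK_N$. Since $M\geq(i+N)+(r+d-1)$, we conclude from \eqref{eq:V} and Lemma \ref{lem:ratio}(1) that
\[
V-q^M(1-q^{di})H\geq\sum_{N=r+1}^{k+1}q^{i+N}\left(1-\frac{3q^{r+d-1}}{1-q^r}\right)B_N\succeq0.\qedhere
\]
\end{proof}

For bounded $k$ we use the following substitute.

\begin{proposition}\label{prop:boundedk}
Fix $(k,i)\neq(1,1)$, and let $d$ be sufficiently large in terms of $k$. Then $\Delta_{d,k,i}(n)\geq0$ for $n\leq2d$. If $i=k+1$, the inequality is strict for $3k+d+3\leq n\leq2d$.
\end{proposition}

\begin{proof}
First let $i=k+1$. Modulo $q^{2d+1}$ we have $R\equiv0$ and
\[
U-P\equiv q^M\left(1+\frac{q^{k+1}}{1-q}\right)(1-q^{k+1})H.
\]
By \eqref{eq:lower}, the coefficients of $G-P$ up to degree $2d$ are at least those of $q^M(q^{k+2}+\dots+q^{2k+1})H$. This proves both assertions.

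Now let $i\leq k$, so that $k\geq2$ and $1\leq r\leq k$. Compare the partitions with at most $k$ parts counted by $G$ with the partitions into parts $\leq k+1$ counted by $P$. The difference of their generating functions is
\begin{equation}\label{eq:surplus}
\frac1{(q;q)_k}-\frac{q^i}{(q;q)_{r-1}}-\frac{1-q^i}{(q;q)_{k+1}}=q^i\left(\frac{1-q^r}{(q;q)_{k+1}}-\frac1{(q;q)_{r-1}}\right).
\end{equation}
The first series in parentheses uses $k$ part sizes with greatest common divisor $1$, and the second uses a proper subset of them. So \eqref{eq:surplus} is nonnegative, and its $n$th coefficient is $\gg_k n^{k-1}$ for large $n$. This settles $n\leq d$.

Let $d<n\leq2d$. Every other partition counted by $P[n]$ has exactly one part exceeding $k+1$. That part exceeds $d$ and takes one of at most $2k$ values, so there are $O_k((n-d)^{k-1})$ such partitions. On the other hand, $G[n]$ also counts all partitions into $k+1$ parts $\geq2$ with $\la_1-\la_2\geq d$. There are $\gg_k(n-d)^k$ of these once $n-d$ is large. They make up the difference when $n-d$ exceeds a constant depending on $k$. For smaller $n-d$, the surplus $\gg_k d^{k-1}$ in \eqref{eq:surplus} does so.
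\end{proof}

\section{The inequality when $d/k$ is large}\label{sec:wide}

When $d$ is much larger than $k$, the classical device of adding a staircase produces enough admissible partitions.

\begin{proposition}\label{prop:wide}
There is an absolute constant $C\geq1$ such that $\Delta_{d,k,i}(n)>0$ whenever $d\geq Ck$ and $n\geq\max(2d,\delta kd)$.
\end{proposition}

\begin{proof}
Take $C=(32/\delta)e^{56/\delta}$. Put
\[
\eta:=\frac n{kd}\geq\delta,\qquad s:=\max\left(1,\left\lfloor\tfrac k4\min(\eta,\sqrt\eta)\right\rfloor\right),\qquad N:=k+s.
\]
Then
\begin{equation}\label{eq:sN}
s\geq\frac{\delta k}8\max(1,\sqrt\eta),\qquad N^2\leq4k^2\max(1,\eta)\leq\frac{4n}{\delta C}\leq\frac n8.
\end{equation}

Given integers $0\leq x_0\leq\dots\leq x_{N-1}$, the numbers $x_j+2+d\lfloor j/k\rfloor$ form a $(k,d)$-admissible partition with no ones. The amount added is at most $2N+ds\lceil s/k\rceil$. The second term equals $d\leq n/2$ if $s=1$, and is otherwise at most $ds+ds^2/k\leq n/4+n/16$. So at least $n/4$ remains to be distributed among the $x_j$. Counting ordered distributions and dividing by $N!$ gives
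\[
G[n]\geq\frac{(n/4)^{N-1}}{N!\,(N-1)!}.
\]

Split a partition counted by $P[n]$ into its parts $\leq k+1$ and its larger parts. The larger part sizes come in groups of $2k$, and those in the $j$th group are at least $jM-k-1\geq jd$. For any $\tau>0$, the number of choices of larger parts with sum at most $n$ is therefore at most
\[
e^{\tau n}\prod_{j\geq1}(1-e^{-\tau jd})^{-2k}\leq\exp\left(\tau n+\frac{\pi^2k}{3\tau d}\right).
\]
For the best $\tau$ this is at most $e^{4k\sqrt\eta}$. By Theorem \ref{thm:andrews}, the number of ways to supply the small parts is at most the number of partitions of $n$ into at most $k$ parts. That number is at most
\[
\frac1{k!}\binom{n+k(k+1)/2-1}{k-1}\leq\frac{(2n)^{k-1}}{k!\,(k-1)!}.
\]
Combining these bounds with \eqref{eq:sN}, we find
\[
\frac{P[n]}{G[n]}\leq8^ke^{4k\sqrt\eta}\left(\frac{4N^2}n\right)^s\leq\left(e^{56/\delta}\cdot\frac{16}{\delta C}\right)^s<1.\qedhere
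\]
\end{proof}

\section{A proof of the Alder-type inequalities for $d\geq d_0$}\label{sec:entropy}

It remains to treat $d\leq Ck$ and $n\geq\delta k^2$. We use Fristedt's model \cite{Fristedt}, in which the multiplicities of a partition are independent geometric variables, together with the standard change of measure for large deviation lower bounds. The point is that keeping every window below its limit costs less entropy than deleting the excluded parts.

\subsection{An entropy inequality}

The geometric law with parameter $\xi$ gives mass $(1-\xi)\xi^m$ to $m\geq0$. For $0<\alpha\leq\xi<1$, the relative entropy of the law with parameter $\alpha$ with respect to the law with parameter $\xi$ is
\begin{equation}\label{eq:kappa}
\kappa(\alpha,\xi)=\log\frac{1-\alpha}{1-\xi}+\frac\alpha{1-\alpha}\log\frac\alpha\xi=\sum_{m\geq1}\left(\frac{\xi^m-\alpha^m}m+\alpha^m\log\frac\alpha\xi\right).
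\end{equation}
Given $y,z>0$, set
\[
v:=e^{-y},\qquad u:=e^{-z},\qquad t:=uv^2,\qquad g:=\frac{1-v}{1-uv},\qquad p:=gu.
\]
Define a continuous non-increasing function by
\[
\alpha(s):=\begin{cases}ge^{-s}&\text{if }0\leq s\leq z,\\ \min(p,e^{-s})&\text{if }s\geq z.\end{cases}
\]
Since $1-p=(1-u)/(1-uv)$ and $1-g=v(1-p)$, we have
\begin{equation}\label{eq:mass}
\int_0^z\frac{\alpha(s)}{1-\alpha(s)}\,ds=\log\frac{1-p}{1-g}=y.
\end{equation}
The two costs to be compared are
\[
\Phi(y,z):=\int_0^\infty\kappa(\alpha(s),e^{-s})\,ds,\qquad
\Psi(y,z):=-\sum_{j\geq0}\int_0^z\log(1-t^jve^{-s})\,ds.
\]
The series in \eqref{eq:kappa} shows that the integrand of $\Phi$ is non-increasing. Expanding the logarithm gives $\Psi=\sum_{m\geq1}\beta_m/m^2$, where
\[
\beta_m:=\frac{v^m(1-u^m)}{1-t^m}=\frac{\sinh(mz/2)}{\sinh(m(y+z/2))}.
\]

\begin{lemma}\label{lem:entropy}
For all $y,z>0$,
\[
\Psi(y,z)-\Phi(y,z)\geq\tfrac18\,t\beta_1(1-\beta_1).
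\]
Moreover, $\partial\Psi/\partial y=O(z/y^2)$ with an absolute implied constant.
\end{lemma}

\begin{proof}
By \eqref{eq:mass}, the contribution of $[0,z]$ to $\Phi$ is
\[
\int_0^z\log\frac{1-ge^{-s}}{1-e^{-s}}\,ds+y\log g.
\]
Using \eqref{eq:mass} again, we see that its derivative in $y$ is $\log g$. The term $j=0$ of $\Psi$ has the same derivative, and both vanish as $y\to\infty$. So they are equal. Writing $\theta:=-\log g$, we obtain
\[
\Psi-\Phi=\sum_{m\geq1}\frac{t^m\beta_m}{m^2}-I,\qquad I:=\int_0^\theta\kappa(p,pe^\sigma)\,d\sigma.
\]

For $\xi=pe^\sigma$, Jensen's inequality gives
\[
\kappa(p,\xi)\leq\log\sum_{m\geq0}\frac{(1-p)^2p^{2m}}{(1-\xi)\xi^m}=-\log\left(1-\frac{(\xi-p)^2}{\xi(1-p)^2}\right)=-\log(1-tx),
\]
where $x:=\sinh^2(\sigma/2)/\sinh^2(\theta/2)$. For the last step, note that $(\xi-p)^2/\xi=4p\sinh^2(\sigma/2)$, and that the fraction equals $t$ at $\xi=u$.

We change variables using $d\sigma=\tanh(\sigma/2)\,dx/x$. Since
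\[
\tanh\frac\theta2=\frac{v(1-u)}{2-v-uv}\leq\beta_1,
\]
we have
\[
\tanh\frac\sigma2=\sqrt{\frac x{\coth^2(\theta/2)-1+x}}\leq\varphi(x):=\sqrt{\frac x{\beta_1^{-2}-1+x}}\leq\beta_1.
\]
The function $\varphi$ is concave, so
\[
\int_0^1\varphi(x)\,dx\leq\varphi(1/2)=\frac{\beta_1}{\sqrt{2-\beta_1^2}}\leq\beta_1\left(1-\frac{1-\beta_1}4\right).
\]
Expanding $-\log(1-tx)$, we conclude that
\[
I\leq t\beta_1\left(1-\frac{1-\beta_1}4\right)+\beta_1\sum_{m\geq2}\frac{t^m}{m^2}.
\]

Because $u\geq t$, we have $\beta_m\geq v^{m-1}\beta_1\geq(1-(m-1)(1-v))\beta_1$. Also $(m-1)/m^2\leq1/4$. Hence
\[
\Psi-\Phi\geq\frac{t\beta_1}4\left(1-\beta_1-\frac{(1-v)t}{1-t}\right).
\]
The first assertion follows because $1-\beta_1=(1-v)(1+uv)/(1-t)$ and $t\leq(1+uv)/2$.

Finally, $\beta_m\leq mz/(2\sinh my)$ and $|\partial\beta_m/\partial y|\leq m\beta_m\coth my$. The function $w^2\cosh w/\sinh^2w$ is bounded for $w>0$, so $\partial\beta_m/\partial y=O(z/y^2)$ uniformly in $m$.
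\end{proof}

\subsection{The inequality when $d/k$ is bounded}

\begin{proposition}\label{prop:entropy}
Let $C$ be as in Proposition \ref{prop:wide}. If $d$ exceeds a suitable absolute constant, $d\leq Ck$ and $n\geq\delta k^2$, then $\Delta_{d,k,i}(n)>0$.
\end{proposition}

\begin{proof}
All implied constants in this proof are absolute. We fix a small $\eps>0$, on which they do not depend, and then take $d$ large in terms of $\eps$. Let $0<\tau\leq500/k$ be a parameter to be chosen, and put
\[
q:=e^{-\tau},\qquad y:=(1-\eps)k\tau,\qquad z:=(d-2)\tau,\qquad D:=\frac d{k\tau}.
\]
Then $D\geq d/500$ and $k\geq d/C$ are large, $\tau$ is small, $y\leq500$, and $z\leq2Cy$. In this range $t\gg1$, $\beta_1\gg z/y$, and $1-\beta_1\geq y/(y+z/2)\gg1$. Lemma \ref{lem:entropy} therefore gives an absolute $c_0>0$ with
\begin{equation}\label{eq:margin}
\Psi(y,z)-\Phi(y,z)\geq c_0D\tau.
\end{equation}

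Since $k$ may be arbitrarily large compared with $D$, we must keep track of powers of $\tau$. For this we use the Berry-Esseen theorem \cite[Chapter XVI]{Feller}. It says that the distribution function of a sum of independent variables differs from the normal one with the same mean and variance by $O(\gamma/\sigma^3)$. Here $\sigma^2$ is the variance and $\gamma$ is the sum of the third absolute central moments.

Suppose $Y=\sum_j jf_j$, where the $f_j\geq0$ are independent and $f_j$ is stochastically at most geometric with parameter $q^j$. Then $\sigma^2=O(\tau^{-3})$ and $\gamma=O(\tau^{-4})$. So whenever $\sigma^2\gg\tau^{-3}$, the Berry-Esseen error is $O(\tau^{1/2})$.

\underline{Step 1: An upper bound for $P[n]$.}
Give the non-excluded parts $j$ independent geometric multiplicities with parameters $q^j$. The total size equals $m$ with probability $P[m]q^m/P(q)$. As $d\leq Ck$, there are $\gg1/\tau$ non-excluded $j\leq1/\tau$, and each contributes $\gg\tau^{-2}$ to the variance. Hence the size lies in $[n+11,n+1/\tau]$ with probability $O(\tau^{1/2})$. On this interval $P[m]\geq P[n]$ by \eqref{eq:shift}, so
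\[
P[n]\ll\tau^{3/2}q^{-n}P(q).
\]
Next, comparing sums with integrals and using $M\leq2(k+2)+(d-2)$, we get
\[
(q;q)_\infty P(q)\leq(1-q^i)\prod_{j\geq0}\prod_{s=k+2}^{k+d-1}(1-q^{jM+s})\leq(1-q^i)\,e^{-\Psi((k+2)\tau,z)/\tau}.
\]
The derivative bound in Lemma \ref{lem:entropy} now yields
\begin{equation}\label{eq:Pupper}
P[n]\leq\frac{\tau^{3/2}(1-q^i)}{q^n(q;q)_\infty}\exp\left(-\frac{\Psi(y,z)}\tau+O(\eps D)\right).
\end{equation}

\underline{Step 2: The parts $2,\dots,L$.}
Let $\PP$ be the law under which all $f_j$ are independent and geometric with parameters $q^j$. A partition of $m$ then has probability $q^m(q;q)_\infty$. Put
\[
\ell:=\lceil\eps^{-6}\rceil,\qquad J:=\left\lceil\frac D{\eps^2\ell}\right\rceil,\qquad L:=J\ell+1.
\]
Then $J\sqrt\ell\leq2\eps D$ and $D/\eps^2\leq L\leq2D/\eps^2$. Divide $\{2,\dots,L\}$ into $J$ blocks of $\ell$ consecutive integers.

Let $\alpha_j:=\alpha(j\tau)\leq q^j$ and $m_j:=\alpha_j/(1-\alpha_j)$. Let $\PP^*$ be the law under which $f_2,\dots,f_L$ are independent and geometric with parameters $\alpha_j$. The means $m_j$ are non-increasing, and
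\[
m_j\leq\frac g{1-g}=\frac{1-v}{v(1-u)}=O(k/d).
\]
The variance $m_j(1+m_j)$ is $O(k^2/d^2)$, because $d\leq Ck$. It is also at most $1/\log^2\alpha_j$. Both $j\tau$ and $\log(q^j/\alpha_j)$ lie between $0$ and $|\log\alpha_j|$. Thus each of the three sums
\[
\frac dk\sum f_j,\qquad\tau\sum jf_j,\qquad\sum f_j\log\frac{q^j}{\alpha_j},
\]
taken over one block, has variance $O(\ell)$ under $\PP^*$. By Chebyshev's inequality, with probability at least $1/2$ all three lie within $O(\sqrt\ell)$ of their means. Let $\mathcal A$ be the event that this happens in every block, so that $\PP^*(\mathcal A)\geq2^{-J}$.

On $\mathcal A$, the logarithm of the likelihood ratio of $\PP^*$ to $\PP$ for $(f_2,\dots,f_L)$ is at most
\[
\sum_{j=2}^L\kappa(\alpha_j,q^j)+O(J\sqrt\ell)\leq\frac{\Phi(y,z)}\tau+O(\eps D).
\]
Therefore
\begin{equation}\label{eq:A}
\PP(\mathcal A)\geq\exp\left(-\frac{\Phi(y,z)}\tau-O(\eps D)\right).
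\end{equation}

The blocks that meet a given window cover at most $d+2\ell$ consecutive integers. By \eqref{eq:mass}, $m_1+\dots+m_{d-2}\leq(1-\eps)k$. So on $\mathcal A$, the number of parts from $\{2,\dots,L\}$ in any window is at most
\begin{equation}\label{eq:window}
(1-\eps)k+O(\ell k/d)+O(k/\sqrt\ell)\leq(1-\eps/2)k.
\end{equation}

\underline{Step 3: The remaining parts.}
Put $b:=\lfloor\eps k/(2d)\rfloor$. Let $\mathcal B$ be the event that $f_1\leq\min(b,i-1)$ and $f_j\leq b$ for all $j>L$. By \eqref{eq:window}, every partition in $\mathcal A\cap\mathcal B$ is $(k,d)$-admissible and has fewer than $i$ ones.

By concavity, $1-q^{\min(b+1,i)}\geq(1-q^i)\eps/(4d)$. Since $(b+1)\tau\geq\eps/(2D)$, we also have
\[
\sum_{j>L}q^{j(b+1)}\leq\frac{2D}\eps e^{-1/(2\eps)}=O(\eps D),
\]
and each term is at most $1/2$. Hence
\begin{equation}\label{eq:B}
\PP(\mathcal B)\geq(1-q^i)e^{-O(\eps D)}.
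\end{equation}

Let $Y:=\sum_{j>L}jf_j$ and $\overline Y:=\EE(Y\mid\mathcal B)$, and let $\mathcal C$ be the event $|Y-\overline Y|\leq\eps D/\tau$. We claim that
\begin{equation}\label{eq:C}
\PP(\mathcal C\mid\mathcal B)\geq\tau^{1/2}.
\end{equation}
If $k<4d/\eps^2$, the conditional variance of $\tau Y$ is $O(1/\tau)=O(D/\eps^2)$, and Chebyshev's inequality gives probability at least $1/2$.

If $k\geq4d/\eps^2$, then $b\geq1$ and $L\leq1/(2\tau)$. Each $j\in(1/(2\tau),1/\tau]$ then contributes $\gg\tau^{-2}$ to the conditional variance of $Y$, which is therefore of order $\tau^{-3}$. By the Berry-Esseen theorem, for a large absolute constant $C_0$ the event $|Y-\overline Y|\leq C_0/\tau$ has conditional probability at least $\tau^{1/2}$. As $\eps D\geq C_0$, this proves \eqref{eq:C}.

\underline{Step 4: The choice of $\tau$.}
There is an absolute constant $C_1>0$ such that on $\mathcal A\cap\mathcal B\cap\mathcal C$, the size of the partition lies between $W(\tau)-2C_1\eps D/\tau$ and
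\[
W(\tau):=\sum_{j=2}^Ljm_j+\overline Y+\frac{C_1\eps D}\tau.
\]
Since $D/\tau=d/(k\tau^2)$, we have $W(\tau)\to\infty$ as $\tau\to0$. Each $j$ contributes at most $jq^j/(1-q^j)$ to the first two terms, and these bounds sum to at most $\pi^2/(6\tau^2)$. So $W(\tau)\leq2/\tau^2$ for small $\eps$, and $W(500/k)<\delta k^2\leq n$.

The function $W$ is continuous except where $J$ changes by one. There it jumps by at most $\ell/\tau$, because $jq^j/(1-q^j)\leq1/\tau$. We may therefore choose $\tau\leq500/k$ with
\[
0\leq n-W(\tau)\leq2\ell/\tau.
\]
Every partition in $\mathcal A\cap\mathcal B\cap\mathcal C$ now has size $m$ with $n-O(\eps D/\tau)\leq m\leq n$. As $G[m]\leq G[n]$, it follows that
\[
\PP(\mathcal A\cap\mathcal B\cap\mathcal C)\leq G[n]\,\frac{q^n(q;q)_\infty}{1-q}\,e^{O(\eps D)}.
\]
The events $\mathcal A$ and $\mathcal B\cap\mathcal C$ are independent. So \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C} give
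\[
G[n]\geq\frac{\tau^{3/2}(1-q^i)}{q^n(q;q)_\infty}\exp\left(-\frac{\Phi(y,z)}\tau-O(\eps D)\right).
\]
Comparing this with \eqref{eq:Pupper} and using \eqref{eq:margin}, we obtain $G[n]\geq P[n]\,e^{(c_0-O(\eps))D}$. For sufficiently small $\eps$ this proves the proposition.
\end{proof}

We can now assemble the ranges.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $d_0\geq2C/\delta$ large enough for Proposition \ref{prop:entropy}, and large enough for Proposition \ref{prop:boundedk} for every $k\leq2/\delta$. Let $d\geq d_0$.

Suppose $k\leq2/\delta$. Then $d\geq Ck$ and $\delta kd\leq2d$. Proposition \ref{prop:boundedk} covers $n\leq2d$, and Proposition \ref{prop:wide} covers $n>2d$.

Suppose $k>2/\delta$. Proposition \ref{prop:small} covers $n\leq\delta k(k+d)$. Any larger $n$ exceeds $2d$, $\delta kd$ and $\delta k^2$. It is covered by Proposition \ref{prop:wide} if $d\geq Ck$, and by Proposition \ref{prop:entropy} otherwise.

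When $i=k+1$, every coefficient of $U$ is positive. So all four propositions give strict inequality for $n\geq M+k+2=3k+d+3$. Equality for smaller $n$ was proved in Proposition \ref{prop:lower}.
\end{proof}

\section{Asymptotic results}\label{sec:asymptotic}

In this section we prove Theorem \ref{thm:asymptotic}. We find, inside the $(k,d)$-admissible partitions, a copy of the colored partitions of Capparelli, Meurman, Primc and Primc \cite{CMPP}. These are counted by a product of modulus $M$, which is a specialized character of an affine Lie algebra \cite{KRTW}.

Consider integer intervals $[a,b]$ with $0\leq a\leq b\leq a+d-1$, and give $[a,b]$ the weight $a+b+1$. Call a finite multiset of such intervals \emph{$k$-bounded} if every chain under inclusion has total multiplicity at most $k$. Let $E(q)$ generate the $k$-bounded multisets by total weight, and write $\vartheta(x;q):=(x;q)_\infty(q/x;q)_\infty$.

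\begin{theorem}[Yao \cite{Yao}; Griffin, Ono and Warnaar \cite{GOW}]\label{thm:CMPP}
If $d=2m$, then
\[
E(q)=\frac{(q^M;q^M)_\infty^m}{(q;q)_\infty^m}\prod_{a=1}^m\vartheta(q^{k+a};q^M)\prod_{1\leq a<b\leq m}\vartheta(q^{b-a};q^M)\,\vartheta(q^{a+b-1};q^M).
\]
If $d=2m+1$, then
\[
E(q)=\frac{(q^{M/2};q^M)_\infty(q^M;q^M)_\infty^m}{(q;q^2)_\infty(q;q)_\infty^m}\prod_{a=1}^m\vartheta(q^a;q^{M/2})\prod_{1\leq a<b\leq m}\vartheta(q^{b-a};q^M)\,\vartheta(q^{a+b};q^M).
\]
\end{theorem}

Here \cite[Theorem 2.13]{Yao} identifies $E(q)$ with a Hall-Littlewood sum, as conjectured in \cite{KRTW}, and \cite[Theorems 1.1 and 1.2]{GOW} evaluate that sum. Theorem \ref{thm:main} does not depend on this result.

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
Implied constants may now depend on $d$ and $k$. Put $A:=\pi^2k/(3M)$. For $q=e^{-\tau}$ and $\tau\to0$, we have $\log(q^a;q^b)_\infty\sim-\pi^2/(6b\tau)$. Hence $\log P(q)\sim A/\tau$, and the bound $P[n]\leq q^{-n}P(q)$ gives
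\begin{equation}\label{eq:Qgrowth}
Q_{d,k,i}(n)\leq e^{(2+o(1))\sqrt{An}}.
\end{equation}
For either parity of $d$, Theorem \ref{thm:CMPP} gives
\[
\log E(q)\sim\frac{\pi^2}{6\tau}\left(\frac d2-\frac{d(d+1)}{2M}\right)=\frac{dA}{2\tau}.
\]
The Tauberian theorem of Hardy and Ramanujan \cite{HR} states that a nonnegative series $F$ with $\log F(e^{-\tau})\sim B/\tau$ satisfies $\log\sum_{j\leq x}F[j]\sim2\sqrt{Bx}$. So the number of $k$-bounded multisets of weight at most $2x/d$ is $e^{(2+o(1))\sqrt{Ax}}$.

Now send $[a,b]$ to the part $da+(b-a)+1$. This is a bijection from our intervals to the positive integers, and the part is at most $\frac d2(a+b+1)$. Any $d$ consecutive integers come from a chain
\[
[a+1,a+1]\subset\dots\subset[a+1,a+e]\subset[a,a+e]\subset\dots\subset[a,a+d-1]
\]
with $0\leq e<d$, the first group being empty if $e=0$. So $k$-bounded multisets become $(k,d)$-admissible partitions, which we call \emph{tame}. There are at least $e^{(2+o(1))\sqrt{Ax}}$ tame partitions of size at most $x$. This already matches \eqref{eq:Qgrowth}.

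To gain an exponential factor, we insert patterns that are admissible but not tame. Divide the positive integers into cells $(4d^2j,4d^2(j+1)]$ for $j\geq0$. With $a=4dj+2d$, the \emph{pattern} of cell $j$ consists of one part $da+3$ and $k$ parts $da+2d+1$. It is admissible because $2d-2\geq d$. It is not tame, because these parts come from $[a,a+2]\supset[a+2,a+2]$. This is where we use $d\geq3$.

An admissible partition of size at most $n$ has at most $\sqrt{2kn}$ parts. It therefore leaves at least $\sqrt n$ of the first $\lceil3k\sqrt n\rceil$ cells empty. Fix a small $\eps>0$. Given a tame partition of size at most $n$, insert the patterns of $\lfloor\eps\sqrt n\rfloor$ of these empty cells. This can be done in at least $\eps^{-\lfloor\eps\sqrt n\rfloor}$ ways.

Each pattern is at distance at least $d^2$ from all integers outside its cell, whereas parts coming from nested intervals differ by less than $d^2$. So the new partition is admissible, and the chosen cells are exactly those containing a chain of multiplicity greater than $k$. In particular, the construction is injective. Finally, add $1$ to every part, which removes all ones.

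For large $n$, the size has grown by at most $K\eps n$, where $K$ depends only on $d$ and $k$. Starting from the tame partitions of size at most $(1-K\eps)n$, we obtain
\[
(n+1)\,q_{d,k,i}(n)\geq\sum_{m\leq n}q_{d,k,i}(m)\geq\exp\left(\left(2\sqrt A+\eps\log\tfrac1\eps-O(\eps)\right)\sqrt n\right).
\]
For small $\eps$ the constant in the exponent exceeds $2\sqrt A$. The theorem follows from \eqref{eq:Qgrowth}.
\end{proof}

\section{Discussion of the modulus and the remaining cases}\label{sec:discussion}

For $i=k+1$, the modulus $M$ is best possible for every $d$ and $k$. Let $2k<M'<M$, and take $n=M'-k$, so that $k<n\leq k+d$. An admissible partition with more than $k$ parts has size at least $k+d+1$. Thus $q_{d,k,k+1}(n)$ equals the number of partitions of $n$ into parts $\leq k$. The partitions of $n$ into parts $\equiv\pm1,\dots,\pm k\pmod{M'}$ include all of these and also $(n)$, so the inequality fails. Together with Corollary \ref{cor:alld}, this determines the least valid modulus exactly when $d\geq d_0$, and to within an absolute constant for all $d$ and $k$.

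The pair $(k,i)=(1,1)$ must be left out of Theorem \ref{thm:main}. For odd $d\geq3$ we have $q_{d,1,1}(d+1)=1$, while $Q_{d,1,1}(d+1)=2$ counts the single part $d+1$ and the partition into twos. Failures of this kind led to the removal of parts in \cite{KP,DKST}. Theorem \ref{thm:main} shows that for large $d$, the second Rogers-Ramanujan identity is the only member of Gordon's family whose extension needs such a correction.

Conjecture \ref{conj:all} remains open for $k\geq2$ and $3\leq d<d_0$. For each such pair, Proposition \ref{prop:lower} gives equality up to $n=3k+d+2$, and Theorem \ref{thm:asymptotic} leaves only finitely many $n$. Since $k$ is unbounded, this is not yet a finite problem. A natural next step is a version of Proposition \ref{prop:entropy} for each fixed $d\geq3$ and large $k$.

\end{document}
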